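\documentclass[12pt]{article}
\usepackage[textwidth=460pt,textheight=630pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mpl}{m_{\rm p}}
\newcommand{\cs}{c_{\rm s}}
\newcommand{\CV}{\mathcal V}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CP}{\mathcal P}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DH}{\Delta_{\rm H}}
\newcommand{\DL}{\Delta_{\rm L}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{\large #1}\par\nobreak\smallskip\noindent\ignorespaces}

\title{\Large\bf A universal spectrum and bispectrum\\ for inflation on any spatial geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

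\begin{document}
\maketitle

\begin{abstract}
In topo-GR, a modification of general relativity in which a fixed reference curvature is subtracted from the Ricci tensor, inflation is known to give the flat scalar power spectrum on spherical and hyperbolic backgrounds. We show that this property needs no spatial symmetry and persists beyond linear order. On any closed 3-manifold with any reference metric, including the eight Thurston geometries, the curvature deviation perturbation obeys the Mukhanov--Sasaki equation. Its tree-level three-point function is the flat bispectrum times the overlap of three eigenfunctions of the Laplacian. No expansion in the curvature or in the slow-roll parameters is made. The remaining modes are free of ghosts if and only if the reference Ricci curvature is non-negative. They admit a Bunch--Davies vacuum in the Euclidean, spherical and $\mathbb R\times\mathbb S^2$ topologies and in no other, which corrects the hyperbolic case of the earlier model. One additional coupling restores this vacuum on every closed manifold without changing the scalar spectrum or bispectrum.
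\end{abstract}

\vspace{.4cm}

Inflation is meant to explain why the Universe looks flat and isotropic, so its predictions should be computable without assuming either property. This is not optional if space is a closed 3-manifold: few of these carry a flat metric, and many carry no locally isotropic metric at all. In general relativity (GR), such computations are difficult. Already for constant curvature $K\neq0$, the equation for the curvature perturbation contains a non-local operator \cite{Handley}. With anisotropic curvature \cite{Zlosnik,Pereira} the scalar modes mix, and on $\mathbb R\times\mathbb H^2$ a closed Mukhanov--Sasaki equation was obtained in \cite{Pereira} only under slow roll and once the curvature has become negligible. Beyond linear order, the bispectrum has been studied for constant curvature \cite{Clunan,Sugimura,Avis,Cespedes}, where it acquires model-dependent corrections, even in the squeezed limit \cite{Avis}.

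Vigneron and Larena \cite{VL} found that the linear problem is much simpler in topo-GR, a parameter-free modification of GR introduced in \cite{V24}. Using the perturbation equations of \cite{VP}, they identified a variable $\tilde{\mathcal R}$ which, for any constant $K$, has the flat Mukhanov--Sasaki equation and hence the flat power spectrum. Their derivation rests on the scalar-vector-tensor decomposition, and covers the three isotropic Thurston geometries. Vigneron and Barzegar \cite{VB} then showed that topo-GR has shear-free perfect fluid solutions in all eight geometries, and suggested that simple inflationary models might exist in every topology. To our knowledge, the perturbations of these anisotropic solutions have not been derived, and no bispectrum has been computed in topo-GR on a curved background.

In this letter, we solve both problems for an arbitrary spatial metric, which need not even be homogeneous. Let $Y_n$ be real orthonormal eigenfunctions of its Laplacian, with eigenvalues $-k_n^2\neq0$. We construct a non-linear extension $\zeta$ of $-\tilde{\mathcal R}$ whose components $\zeta_n$ on this basis satisfy, at tree level,
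\begin{align}\label{eq_main}
 \langle\zeta_m\zeta_n\rangle=\CP(k_n)\,\delta_{mn},\qquad
 \langle\zeta_l\zeta_m\zeta_n\rangle=\CB(k_l,k_m,k_n)\int Y_lY_mY_n ,
\end{align}
where $\CP$ and $\CB$ are the power spectrum and bispectrum of the same inflaton in \emph{flat GR}.

We first define the background and the variables, and then present the second order action and the correlators~\eqref{eq_main}. Next, we determine the topologies in which the other modes have a vacuum (Table~\ref{tab}), and give an extension of the theory which has one in all topologies. The proofs are in the Appendices. Spatial indices are moved with the reference metric $\gamma_{ij}$ unless stated otherwise. Its connection is $D_i$, and $\Delta\coloneqq D^iD_i$. The symbol $\int$ alone stands for $\int\dd^3x\sqrt\gamma$, with associated product $(\cdot,\cdot)$ and norm $\|\cdot\|$.

\head{Topo-GR on an arbitrary geometry}
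Let spacetime be $\mathbb R\times\Sigma$, with $\Sigma$ closed and connected. We consider the action of \cite{V24} with a general single field inflaton \cite{GM},
\begin{align}\label{eq_action}
 S=\int\dd^4x\sqrt{-g}\left[\frac{\mpl^2}{2}g^{\mu\nu}\left(R_{\mu\nu}-\bar R_{\mu\nu}\right)+P(X,\phi)\right],
 \qquad X\coloneqq-\tfrac12 g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi .
\end{align}
Here $\bar R_{\mu\nu}$ is the Ricci tensor of $-\dd t^2+\gamma_{ij}\dd x^i\dd x^j$. In adapted coordinates, $\bar R_{0\mu}=0$ and $\bar R_{ij}$ is the Ricci tensor of $\gamma$. In \cite{V24,VB}, $\gamma$ is a Thurston metric. We allow any smooth Riemannian metric, so our results also apply to manifolds having no Thurston metric, whichever reference is chosen for them.

The metric $-\dd t^2+a^2(t)\gamma_{ij}\dd x^i\dd x^j$ has $R_{00}=-3\ddot a/a$, $R_{0i}=0$ and $R_{ij}=\bar R_{ij}+(a\ddot a+2\dot a^2)\gamma_{ij}$. With $\phi=\varphi(t)$, the field equations therefore reduce, for every $\gamma$, to the flat Friedmann equations
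\begin{align}\label{eq_Friedmann}
 3\mpl^2H^2=2XP_{,X}-P,\qquad \mpl^2\dot H=-XP_{,X},
\end{align}
as found in \cite{VP,VB} for Thurston metrics. We assume that $H=\dot a/a$, $\epsilon\coloneqq-\dot H/H^2$ and $\cs^2\coloneqq P_{,X}/(P_{,X}+2XP_{,XX})$ are positive and finite.

\head{Perturbation variables}
We use coordinates adapted to $\bar R_{\mu\nu}$ in which $\phi=\varphi(t)$. A general $\gamma$ has no scalar-vector-tensor decomposition preserved by the dynamics. We replace it with the following splitting of the spatial metric, lapse and shift:
\begin{align}\label{eq_split}
 s_{ij}=a^2e^{2\zeta}\left(\gamma_{ij}+h_{ij}\right),\qquad N=1+\alpha,\qquad N^i=D^i\beta+B^i ,
\end{align}
where
\begin{align}\label{eq_cond}
 D^iD^jh_{ij}=\Delta\tr h,\qquad \int\tr h=0,\qquad D_iB^i=\tfrac12\tr\dot h,\qquad \int\beta=0 .
\end{align}
We call $\CV$ the space of symmetric tensors obeying the first two conditions. The splitting involves no restriction: every configuration close to the background has this form, in a unique way (Appendix~\ref{app_exact}).

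The first condition says that $h_{ij}$ does not change the difference between the spatial and reference scalar curvatures at first order. At that order,
\begin{align}
 R[s]-s^{ij}\bar R_{ij}=-\frac{4}{a^2}\Delta\zeta ,
\end{align}
so that, for constant curvature, $\zeta=-\tilde{\mathcal R}$ is the curvature deviation perturbation of \cite{VL}. If $\bar R_{ij}$ is degenerate, some gauge freedom may remain, and we fix it by a condition on $h_{ij}$ alone. In flat space $h_{ij}$ can then be made transverse and traceless, and $\zeta$ is the variable of Maldacena \cite{Maldacena} up to terms quadratic in $h_{ij}$.

\head{Second order action}
After solving the constraints, the second order action separates exactly (Appendix~\ref{app_second}):
\begin{align}\label{eq_S2}
 S_2=\mpl^2\int\dd t\;a^3\epsilon\left[\frac{\|\dot\zeta\|^2}{\cs^2}-\frac{\|D\zeta\|^2}{a^2}\right]
 +\frac{\mpl^2}{8}\int\dd t\;a^3\left[\CT[\dot h]-\frac{\CU[h]}{a^2}\right]\qquad\forall\,\gamma .
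\end{align}
The quadratic forms $\CT$ and $\CU$ depend neither on time nor on the inflaton. They are
\begin{align}
 \CT[v]&=\|v\|^2-\|\tr v\|^2-2\left(w,\DH^{-1}w\right),\qquad w_i[v]\coloneqq D^jv_{ij}-D_i\tr v, \label{eq_T}\\
 \CU[h]&=\|Dh\|^2-2\int D_kh_{ij}D^ih^{kj}+\|D\tr h\|^2 , \label{eq_U}
\end{align}
where $\DH\geq0$ is the Hodge Laplacian on 1-forms.

Two kinds of global variables are omitted from~\eqref{eq_S2}. The spatial mean of $\zeta$ decouples and describes a change of the solution of~\eqref{eq_Friedmann}. The harmonic part of $w[h]$ consists of $b_1(\Sigma)$ conserved quantities, which we keep at their background value, zero. This defines a subspace $\CV_0\subseteq\CV$ of finite codimension, on which~\eqref{eq_T} makes sense.

In conformal time $\tau$, the first term of~\eqref{eq_S2} gives
\begin{align}\label{eq_MS}
 \zeta''+\frac{2z'}{z}\zeta'-\cs^2\Delta\zeta=0,\qquad z\coloneqq\frac{a\mpl\sqrt{2\epsilon}}{\cs}\qquad\forall\,\gamma .
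\end{align}
Neither $\bar R_{ij}$ nor its derivatives appear, and $h_{ij}$ is not a source. Each $\zeta_n$ therefore freezes outside the sound horizon under the same conditions as in flat space, whatever the size of the curvature. The comoving density perturbation, $\delta\rho=-2\mpl^2H\epsilon\,\dot\zeta/\cs^2$, is also determined by $\zeta$ alone.

\head{Power spectrum and bispectrum}
The geometry also drops out of the self-interactions of $\zeta$. Setting $h_{ij}=0$ and $B^i=0$, the Lagrangian is, to all orders,
\begin{align}\label{eq_Ls}
 L_{\rm s}=\int\bigg\{&\frac{\mpl^2a^3e^{3\zeta}}{2N}\left[-6\theta^2+4\theta\Delta\beta+W(\beta)\right]\nonumber\\
 &+\mpl^2ae^{\zeta}\left[2\Gamma(\alpha,\zeta)+N\,\Gamma(\zeta,\zeta)\right]+a^3e^{3\zeta}F(\alpha,t)\bigg\},
\end{align}
where $\Gamma(f,g)\coloneqq D_if D^ig$, $\theta=\dot\zeta-H\alpha-\Gamma(\beta,\zeta)$, the function $F$ does not depend on $\gamma$, and
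\begin{align}
 W(\beta)\coloneqq D_iD_j\beta\,D^iD^j\beta+\bar R_{ij}D^i\beta D^j\beta-(\Delta\beta)^2 .
\end{align}
The middle term of $W$ comes from the reference curvature in~\eqref{eq_action} and is absent in GR. It is precisely the term needed to apply Bochner's formula. In the form used by Bakry and \'Emery \cite{BE},
\begin{align}\label{eq_Bochner}
 \Gamma(f,g)&=\tfrac12\left[\Delta(fg)-f\Delta g-g\Delta f\right],\nonumber\\
 W(\beta)&=\tfrac12\Delta\Gamma(\beta,\beta)-\Gamma(\beta,\Delta\beta)-(\Delta\beta)^2 .
\end{align}
Hence $L_{\rm s}$ is built from the Laplacian and products of functions only, by the same formula in every geometry. In a cubic term, each Laplacian can be replaced with an eigenvalue. What remains is the flat vertex multiplied by
\begin{align}
 G_{lmn}\coloneqq\int Y_lY_mY_n .
\end{align}

We quantize $z\zeta_n$ with the Bunch--Davies mode function, which behaves for $\tau\to-\infty$ as $e^{-ik_n\int\cs\dd\tau}/\sqrt{2\cs k_n}$. \emph{For any closed $(\Sigma,\gamma)$, and any Gaussian state of the other variables uncorrelated with the $\zeta_n$, the tree-level correlators are then given by~\eqref{eq_main}} (Appendix~\ref{app_third}). This statement is exact in the curvature and in the slow-roll parameters. It extends to several inflatons (Appendix~\ref{app_multi}). On a curved manifold, $G_{lmn}$ can be non-zero when the three wave numbers do not form a triangle. The function $\CB$ is then given by the same time integral as for triangles.

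Flat results, such as the bispectra of \cite{Maldacena,Chen}, can thus be used on every geometry without further calculation. For a canonical slowly rolling field, with $\eta\coloneqq\epsilon-\ddot\varphi/(H\dot\varphi)$, the leading order expressions of \cite{Maldacena} are $\CP=H^2/(4\mpl^2\epsilon k^3)$ and
\begin{align}\label{eq_Malda}
 \CB=\frac{H^4}{32\mpl^4\epsilon^2(k_1k_2k_3)^3}\left[(3\epsilon-2\eta)\sum_ik_i^3+\epsilon\sum_{i\neq j}k_ik_j^2+\frac{8\epsilon\sum_{i<j}k_i^2k_j^2}{k_1+k_2+k_3}\right].
\end{align}
For $k_1\ll k_2\simeq k_3$ this gives $\CB\simeq(1-n_{\rm s})\CP(k_1)\CP(k_2)$, with $1-n_{\rm s}=6\epsilon-2\eta$. The consistency relation for $\CB$ thus has no curvature correction, even if the long wavelength is comparable to the curvature radius.

The geometry still affects the statistics, through the $k_n$ and the $Y_n$. On $\mathbb S^1\times\mathbb S^2$, for instance, with a circle of length $L$ and a sphere of curvature $K$, we have $k^2=\ell(\ell+1)K+(2\pi j/L)^2$. In a complex basis, $G_{lmn}$ is then proportional to a Gaunt coefficient times a Kronecker delta for the momenta along the circle.

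\begin{table}[t]
\centering\small
\caption{\small Inflation in topo-GR on closed 3-manifolds. Equations~\eqref{eq_main} and~\eqref{eq_MS} hold in every row. The last column refers to the action~\eqref{eq_action}. With the additional term~\eqref{eq_ext}, the vacuum exists in every row.}
\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline\hline
\bf Geometry & \bf Signs of $\bar R_{ij}$ & \bf Earlier results & \bf Vacuum for $h_{ij}$\\
\hline
$\mathbb E^3$ & $(0,0,0)$ & same as GR & yes\\
$\mathbb S^3$ & $(+,+,+)$ & linear theory \cite{VL} & yes\\
$\mathbb R\times\mathbb S^2$ & $(0,+,+)$ & background \cite{VB} & yes\\
$\mathbb H^3$ & $(-,-,-)$ & linear theory \cite{VL} & no (ghosts)\\
$\mathbb R\times\mathbb H^2$ & $(0,-,-)$ & background \cite{VB} & no (ghosts)\\
Sol & $(0,0,-)$ & background \cite{VB} & no (ghosts)\\
Nil, $\widetilde{\rm SL}(2,\mathbb R)$ & $(+,-,-)$ & background \cite{VB} & no (ghosts)\\
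non-geometric & negative somewhere & & no (ghosts)\\
\hline\hline
\end{tabular}
\end{table}

\head{Existence of the vacuum}
A complete model also needs a vacuum for $h_{ij}$. By a Bunch--Davies vacuum we mean the state in which all the oscillators have minimal energy for $\tau\to-\infty$. As on a flat torus in GR, finitely many modes of zero frequency may be present, and they are counted with the background.

In arbitrary coordinates, $\bar R_{\mu\nu}=\bar R_{ij}(\Phi)\,\partial_\mu\Phi^i\partial_\nu\Phi^j$, where the $\Phi^i$ are the adapted spatial coordinates. The reference term in~\eqref{eq_action} is therefore a non-linear sigma model, of the kind used for compactification in \cite{OP,GZ}, with $\bar R_{ij}$ in place of the target metric. This suggests that the sign of $\bar R_{ij}$ controls the presence of ghosts. The $\Phi^i$ mix with the metric through the constraints, and $\bar R_{ij}$ can be degenerate, but the criterion turns out to be exact (Appendices~\ref{app_ghost} and~\ref{app_modes}):
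\begin{enumerate}
\item \emph{If $\bar R_{ij}\geq0$ everywhere, then $\CT\geq0$. Otherwise, $\CT$ is negative definite on an infinite dimensional subspace of $\CV_0$.} In the second case the energy is unbounded from below.
\item \emph{For the Thurston metrics of type $\mathbb E^3$, $\mathbb S^3$ and $\mathbb R\times\mathbb S^2$, the null directions of $\CT$ are pure gauge, and the Lagrangian of $h_{ij}$ is}
\begin{align}\label{eq_osc}
 \frac{\mpl^2}{8}\sum_r a^3\left(\dot x_r^2-\frac{\omega_r^2}{a^2}x_r^2\right),\qquad\omega_r^2\geq0,
\end{align}
\emph{where the $\omega_r^2$ are eigenvalues of the Lichnerowicz Laplacian of $\gamma$.} Each $x_r$ with $\omega_r\neq0$ is quantized like a flat graviton, and $\langle x_r^2\rangle=2H^2/(\mpl^2\omega_r^3)$ at leading order in slow roll.
\end{enumerate}
Hamilton \cite{Hamilton} proved that a closed 3-manifold with non-negative Ricci curvature is diffeomorphic to a quotient of $\mathbb E^3$, $\mathbb S^3$ or $\mathbb R\times\mathbb S^2$ by a group of isometries acting freely. \emph{These are therefore exactly the topologies for which some reference metric gives the theory~\eqref{eq_action} a Bunch--Davies vacuum on the background~\eqref{eq_Friedmann}.}

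For constant curvature, \eqref{eq_S2} reproduces the second order action of \cite{VL}, but two conclusions drawn there need to be amended. The additional scalar $\CC$ of that paper enters as $h_{ij}=-2(D_iD_j+K\gamma_{ij})\CC$, with kinetic term $\mpl^2a^3K(k^2-3K)\dot\CC^2$. First, this term is negative for $K<0$, so $\CC$ is a ghost in hyperbolic topologies, as are the vector modes. Second, for $K>0$ and a canonical inflaton, normalizing this term gives
\begin{align}\label{eq_ratio}
 \frac{\CP_{K\CC}}{\CP}=\epsilon\,\frac{K}{k^2-3K},
\end{align}
whereas the last factor is squared in \cite{VL}. Since $k^2\geq8K$ for the physical modes of $\CC$, the ratio is at most $\epsilon/5$, and $\CC$ remains subdominant.

\head{A stable extension}
The ghosts can be removed without losing~\eqref{eq_main}. The conformal metric $\hat s_{ij}\coloneqq(\det\gamma/\det s)^{1/3}s_{ij}$ does not depend on $\zeta$. In our coordinates, and in matrix notation, we add to the action
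\begin{align}\label{eq_ext}
 S_\sigma=\frac{\sigma\mpl^2}{8}\int\dd t\,\dd^3x\,N\sqrt s\;\Tr\left[\frac{1}{N^2}\left(\hat s^{-1}\partial_t\hat s\right)^2-s^{ij}\,\hat s^{-1}(D_i\hat s)\,\hat s^{-1}(D_j\hat s)\right],
\end{align}
where $\sigma$ is a dimensionless constant. Operators of this kind appear in effective theories of flat inflation with broken spatial diffeomorphisms \cite{CTW}. Since $S_\sigma$ is at least quadratic in $h_{ij}$, it changes neither the background, nor the decoupling, nor $L_{\rm s}$. The correlators~\eqref{eq_main} therefore hold for every $\sigma$.

Let $\varrho\geq0$ be such that $\bar R_{ij}\geq-\varrho\,\gamma_{ij}$, and let $\lambda$ be the lowest positive eigenvalue of $\DH$. \emph{On any closed $(\Sigma,\gamma)$, if}
\begin{align}\label{eq_threshold}
 \sigma>\max\left(1,\frac{2\varrho}{\lambda}\right),
\end{align}
\emph{the Lagrangian of $h_{ij}$ has the form~\eqref{eq_osc}, with a discrete set of frequencies $\omega_r^2\geq0$ of which at most five vanish} (Appendix~\ref{app_ext}). There is then no ghost, gradient or tachyonic instability at second order, and the Bunch--Davies vacuum exists.

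This extension has a cost. It contains one parameter, and it uses the metric $\gamma$ itself and the slices of constant $\phi$. We propose it as an effective description of the inflationary phase only.

\head{Conclusion}
We have extended curved inflation in topo-GR from the three isotropic geometries to every closed Riemannian 3-manifold, and from the power spectrum to the bispectrum. We found that: (i) the curvature deviation perturbation always obeys the Mukhanov--Sasaki equation; (ii) its tree-level two- and three-point functions are the flat ones, with plane waves replaced by eigenfunctions of the Laplacian; (iii) the parameter-free theory has a complete Bunch--Davies vacuum exactly in the $\mathbb E^3$, $\mathbb S^3$ and $\mathbb R\times\mathbb S^2$ topologies; (iv) one more coupling provides this vacuum in all topologies, with the same scalar predictions.

The argument does not reach the trispectrum or loop corrections, in which $h_{ij}$ is exchanged. The stability statements concern linear perturbations. A comparison with the microwave background would also require the contribution of $h_{ij}$ and the propagation of light in each geometry.

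\appendix

\section{Exact form of the action}\label{app_exact}

No equation is lost by our choice of coordinates. Varying $N$, $N^i$ and $s_{ij}$ gives the whole modified Einstein equation. Its divergence relates $\nabla^\mu\bar G_{\mu\nu}$, where $\bar G_{\mu\nu}\coloneqq\bar R_{\mu\nu}-\frac12g_{\mu\nu}g^{\rho\kappa}\bar R_{\rho\kappa}$, to the inflaton equation multiplied by $\partial_\nu\phi$. For $u=\partial_t$,
\begin{align}
 u^\nu\nabla^\mu\bar G_{\mu\nu}=\nabla^\mu\left(\bar R_{\mu\nu}u^\nu\right)-\tfrac12g^{\mu\nu}\mathcal L_u\bar R_{\mu\nu}=0 .
\end{align}
Since $\dot\varphi\neq0$, the inflaton equation follows, and then so does $\nabla^\mu\bar G_{\mu\nu}=0$.

To obtain the splitting~\eqref{eq_split}, set $\Omega=e^{-2\zeta}$. The condition $h\in\CV$ is the linear problem
\begin{align}
 \left(D^iD^j-\gamma^{ij}\Delta\right)(\Omega s_{ij})=0,\qquad\int\Omega\,\gamma^{ij}s_{ij}=3a^2\int1 .
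\end{align}
For $s=a^2\gamma$, the operator on the left is $\Omega\mapsto a^2(-2\Delta\Omega,\,3\int\Omega)$. It is an isomorphism from the Sobolev space $H^4$ to $\{f\in H^2:\int f=0\}\times\mathbb R$, and it remains one for $s$ close to $a^2\gamma$ in $C^4$. There is thus a unique solution, which is close to $1$ and hence positive. Then $\beta$ is the solution with zero mean of $\Delta\beta=D_iN^i-\frac12\tr\dot h$, whose source has zero mean.

Let $\mathcal K_{ij}$ be the extrinsic curvature, with indices raised by $s^{ij}$, and let $Q[s]\coloneqq R[s]-s^{ij}\bar R_{ij}$. Using $g^{ij}=s^{ij}-N^iN^j/N^2$, the ADM form of~\eqref{eq_action} is
\begin{align}
 S=\int\dd t\,\dd^3x\,N\sqrt s\left\{\frac{\mpl^2}{2}\left[\mathcal K^i{}_j\mathcal K^j{}_i-\mathcal K^2+Q[s]+\frac{\bar R_{ij}N^iN^j}{N^2}\right]+P\right\}.
\end{align}
As in \cite{EFT}, we write $\mathcal K^i{}_j=H\delta^i_j+\delta\mathcal K^i{}_j$, so that
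\begin{align}
 \mathcal K^i{}_j\mathcal K^j{}_i-\mathcal K^2=\delta\mathcal K^i{}_j\delta\mathcal K^j{}_i-\delta\mathcal K^2-4H\mathcal K+6H^2 .
\end{align}
The integral of $N\sqrt s\,\mathcal K$ over $\Sigma$ is the time derivative of the volume, so the term $-4H\mathcal K$ can be integrated by parts in time. The terms without derivatives of the perturbations then combine into $\sqrt s\,F$, with
\begin{align}\label{eq_F}
 F\coloneqq\mpl^2\left(3H^2N+2\dot H\right)+NP\!\left(\frac{\dot\varphi^2}{2N^2},\varphi\right)=F_2\alpha^2+F_3\alpha^3+\dots
\end{align}
The terms of order zero and one vanish by~\eqref{eq_Friedmann}, and $F_2=XP_{,X}+2X^2P_{,XX}=\mpl^2H^2\epsilon/\cs^2$.

Now let $q_{ij}\coloneqq\gamma_{ij}+h_{ij}$. Then $N\delta\mathcal K^i{}_j=\theta\delta^i_j+E^i{}_j$, where
\begin{align}
 \theta\coloneqq\dot\zeta-H\alpha-N^i\partial_i\zeta,\qquad E^i{}_j\coloneqq\tfrac12(q^{-1})^{ik}\left(\dot q_{kj}-\mathcal L_{\vec N}q_{kj}\right),\qquad E\coloneqq E^i{}_i .
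\end{align}
Moreover, $a^2e^{2\zeta}Q[s]=Q[q]-4\Delta_q\zeta-2(q^{-1})^{ij}\partial_i\zeta\partial_j\zeta$. After one spatial integration by parts, the Lagrangian is
\begin{align}\label{eq_exact}
 L=\int\dd^3x\sqrt q\,\bigg\{&\frac{\mpl^2a^3e^{3\zeta}}{2N}\left[-6\theta^2-4\theta E+E^i{}_jE^j{}_i-E^2+\bar R_{ij}N^iN^j\right]+a^3e^{3\zeta}F\nonumber\\
 &+\frac{\mpl^2ae^\zeta}{2}\left[NQ[q]+(q^{-1})^{ij}\left(4\partial_i\alpha+2N\partial_i\zeta\right)\partial_j\zeta\right]\bigg\}.
\end{align}
For $h=0$ and $B=0$ we have $Q[q]=0$ and $E_{ij}=-D_iD_j\beta$, which gives~\eqref{eq_Ls}. The total time derivatives dropped from the ADM action, here and below, are derivatives of functionals of the fields without their velocities. They only change the phase of the wave function, and do not affect equal-time correlators of $\zeta$.

\section{Decoupling at second order}\label{app_second}

Let $C^k_{ij}$ be the difference between the connections $\nabla^q$ of $q$ and $D$ of $\gamma$. The difference of their Ricci tensors gives
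\begin{align}\label{eq_Q}
 Q[q]=(q^{-1})^{ij}\left(\nabla^q_kC^k_{ij}-\nabla^q_iC^k_{kj}+C^k_{il}C^l_{kj}-C^k_{kl}C^l_{ij}\right).
\end{align}
At first order, $C^k_{ij}=D_{(i}h_{j)}{}^k-\frac12D^kh_{ij}$ and $Q[q]=D^iD^jh_{ij}-\Delta\tr h$, which vanishes on $\CV$. The factor $Ne^\zeta$ multiplying $Q[q]$ in~\eqref{eq_exact} can therefore be set to $1$ at second order. The divergences in~\eqref{eq_Q} then integrate to zero, leaving
\begin{align}
 -4\int\dd^3x\sqrt q\,Q[q]=\|Dh\|^2-2\int D_kh_{ij}D^ih^{kj}+2(\dv h,D\tr h)-\|D\tr h\|^2+O(h^3).
\end{align}
On $\CV$ we have $(\dv h,D\tr h)=\|D\tr h\|^2$, so the quadratic part is $\CU[h]$.

For the kinetic terms, define for a symmetric tensor $v$ and a vector $\xi$
\begin{align}\label{eq_J}
 J[v,\xi]\coloneqq\|v_{ij}-D_{(i}\xi_{j)}\|^2-\|\tr v-\dv\xi\|^2+\int\bar R_{ij}\xi^i\xi^j .
\end{align}
At second order, the last three terms in the first bracket of~\eqref{eq_exact} integrate to $\frac14J[\dot h,2\vec N]$. Commuting derivatives gives
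\begin{align}\label{eq_Yano}
 \|D_{(i}\xi_{j)}\|^2-\|\dv\xi\|^2+\int\bar R_{ij}\xi^i\xi^j=\|D_{[i}\xi_{j]}\|^2 ,
\end{align}
and hence
\begin{align}\label{eq_J2}
 J[v,\xi]=\|v\|^2-\|\tr v\|^2+2(\xi,w[v])+\|D_{[i}\xi_{j]}\|^2 .
\end{align}
For $v\in\CV$, the 1-form $w[v]$ is divergence free, so $J$ does not change when a gradient is added to $\xi$. Thus $J[\dot h,2\vec N]=J[\dot h,2B]$.

The only other term that could mix the two sets of variables is $\theta E$. The third condition in~\eqref{eq_cond} gives $E=\frac12\tr\dot h-D_iN^i=-\Delta\beta$ at first order, so it does not. With $\theta=\dot\zeta-H\alpha$ at this order,
\begin{align}\label{eq_L2}
 L_2={}&\int\left\{\mpl^2a^3\left(-3\theta^2+2\theta\Delta\beta\right)+a^3F_2\alpha^2+\mpl^2a\left[2\Gamma(\alpha,\zeta)+\Gamma(\zeta,\zeta)\right]\right\}\nonumber\\
 &+\frac{\mpl^2}{8}\left\{a^3J[\dot h,2B]-a\,\CU[h]\right\}.
\end{align}

The first line is diagonal in the eigenfunctions of $\Delta$, including the constant one. For $k_n\neq0$, the equations for $\beta_n$ and $\alpha_n$ have the unique solution
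\begin{align}\label{eq_constraints}
 \alpha_n=\frac{\dot\zeta_n}{H},\qquad\beta_n=-\frac{\zeta_n}{a^2H}-\frac{\epsilon\,\dot\zeta_n}{\cs^2k_n^2}.
\end{align}
Substituting them, and integrating the term $\mpl^2(a/H)\,\partial_t\Gamma(\zeta,\zeta)$ by parts with $\partial_t(a/H)=a(1+\epsilon)$, we obtain the first term of~\eqref{eq_S2}. The density perturbation is $\delta\rho=-2F_2\alpha$.

In the second line, the divergence-free part of $B$ is an independent variable. By~\eqref{eq_J2}, its harmonic part is a Lagrange multiplier, which makes the harmonic part of $w[h]$ constant in time. On $\CV_0$, the stationary points of $J$ in $\xi$ are its minima, namely $\xi=-2\DH^{-1}w$ plus any closed 1-form. Therefore
\begin{align}\label{eq_min}
 \CT[v]=\min_\xi J[v,\xi],\qquad v\in\CV_0,
\end{align}
with $\CT$ given by~\eqref{eq_T}. This proves~\eqref{eq_S2}.

\section{Third order action}\label{app_third}

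The lapse and shift are needed only to first order in the cubic action, because their second order parts multiply the linear constraints \cite{Maldacena}. At first order, $\alpha$ and $\beta$ depend only on $\zeta$, and $B$ does not depend on $\zeta$. The vertex with three legs $\zeta_n$ is thus obtained by inserting~\eqref{eq_constraints} into~\eqref{eq_Ls}. Then $\theta=-\Gamma(\beta,\zeta)$ is of second order, and
\begin{align}
 L_3=\int\bigg\{&\frac{\mpl^2a^3}{2}\left[(3\zeta-\alpha)W(\beta)-4\Gamma(\beta,\zeta)\Delta\beta\right]\nonumber\\
 &+\mpl^2a\left[2\zeta\,\Gamma(\alpha,\zeta)+(\zeta+\alpha)\Gamma(\zeta,\zeta)\right]+a^3\left(3F_2\zeta+F_3\alpha\right)\alpha^2\bigg\}.
\end{align}
Let $W(f,g)$ be the symmetric bilinear form associated with $W$, and $p\coloneqq\frac12(k_m^2+k_n^2-k_l^2)$. The identities~\eqref{eq_Bochner} and the self-adjointness of $\Delta$ give
\begin{align}
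 \int Y_l\,\Gamma(Y_m,Y_n)=p\,G_{lmn},\qquad\int Y_l\,W(Y_m,Y_n)=\left(p^2-k_m^2k_n^2\right)G_{lmn}.
\end{align}
Hence $L_3=\sum_{lmn}G_{lmn}\Lambda_{lmn}$, with
\begin{align}\label{eq_vertex}
 \Lambda_{lmn}={}&\frac{\mpl^2a^3}{2}\left[\left(p^2-k_m^2k_n^2\right)(3\zeta_l-\alpha_l)\beta_m\beta_n+4p\,k_l^2\,\beta_l\beta_m\zeta_n\right]\nonumber\\
 &+\mpl^2a\,p\left[2\zeta_l\alpha_m\zeta_n+(\zeta_l+\alpha_l)\zeta_m\zeta_n\right]+a^3\left(3F_2\zeta_l+F_3\alpha_l\right)\alpha_m\alpha_n .
\end{align}
The coefficients of $\Lambda_{lmn}$ depend on $\gamma$ only through the three wave numbers.

In the interaction picture, $\zeta_n=u_{k_n}\hat a_n+u^*_{k_n}\hat a_n^\dagger$, where $u_k$ is the flat Bunch--Davies solution of~\eqref{eq_MS}. This gives the first formula in~\eqref{eq_main}, with $\CP=|u_k|^2$. At cubic order the interaction Hamiltonian is minus the cubic Lagrangian $L_{\rm cub}$, so
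\begin{align}
 \langle\zeta_l\zeta_m\zeta_n\rangle(t)=i\int^t\dd t'\,\big\langle\left[\zeta_l\zeta_m\zeta_n(t),L_{\rm cub}(t')\right]\big\rangle ,
\end{align}
with the usual rotation of the contour in the far past. In a tree diagram, each leg of the vertex is contracted with an external field. By~\eqref{eq_L2} and our choice of state, the contractions of $\zeta_n$ with $h$, with $B$ and with the spatial means vanish. Only the part $L_3$ of $L_{\rm cub}$ contributes.

Since $G_{lmn}$ is totally symmetric, the sum over the six contractions is $G_{lmn}$ times a time integral $\CB(k_l,k_m,k_n)$. This integral involves only the $u_k$ and the coefficients in~\eqref{eq_vertex}, so the function $\CB$ is the same for every $\gamma$. On a flat torus, \eqref{eq_action} is the action of GR and $G_{lmn}$ expresses momentum conservation. Therefore $\CB$ is the flat bispectrum, which proves~\eqref{eq_main}.

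\section{Sign of the kinetic term}\label{app_ghost}

Let $v\in\CV_0$, and let $\mathring v$ be its traceless part. We can add any closed 1-form to a minimizer in~\eqref{eq_min}. Since $\int\tr v=0$, we can thus choose a minimizer $\xi$ which satisfies $\dv\xi=\tr v$ and is orthogonal to the harmonic forms. If $Z_{ij}$ is the traceless part of $D_{(i}\xi_{j)}$, equation~\eqref{eq_J} gives
\begin{align}\label{eq_Tpos}
 \CT[v]=\|\mathring v-Z\|^2+\int\bar R_{ij}\xi^i\xi^j .
\end{align}
If $\bar R_{ij}\geq0$, this is non-negative, and it vanishes only if
\begin{align}\label{eq_null}
 v_{ij}=D_{(i}\xi_{j)}\quad\text{with}\quad\bar R_{ij}\xi^j=0 .
\end{align}

Suppose instead that $\bar R_{ij}$ has a negative eigenvalue at some point. There is then a vector field $n^i$ on an open set $O$ with $\bar R_{ij}n^in^j<0$. For any smooth $f$ with compact support in $O$, set
\begin{align}
 \xi^i=fn^i,\qquad v_{ij}=D_{(i}\xi_{j)}+\psi\gamma_{ij},\qquad 2\Delta\psi=D^i\left(\bar R_{ij}\xi^j\right),\qquad\int\psi=0 .
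\end{align}
The identity $D^iD^jD_{(i}\xi_{j)}-\Delta\dv\xi=D^i(\bar R_{ij}\xi^j)$ shows that $v\in\CV$. Requiring $v\in\CV_0$ puts at most $b_1(\Sigma)$ linear conditions on $f$. For every non-zero $f$ satisfying them,
\begin{align}
 \CT[v]\leq J[v,\xi]=-6\|\psi\|^2+\int f^2\,\bar R_{ij}n^in^j<0 .
\end{align}
In particular, the linear map $f\mapsto v$ is injective on these functions. Its image is an infinite dimensional subspace on which $\CT$ is negative definite.

\section{Normal modes for a parallel Ricci tensor}\label{app_modes}

The Lichnerowicz Laplacian is $\DL h_{ij}\coloneqq-\Delta h_{ij}+2\bar R_{k(i}h_{j)}{}^k-2\bar R_{ikjl}h^{kl}$, where $\bar R_{ikjl}$ is the Riemann tensor of $\gamma$. We commute the derivatives in the second term of~\eqref{eq_U}, and use the decomposition $\dv h=w+D\tr h$, which is orthogonal on $\CV$. This gives
\begin{align}\label{eq_UL}
 \CU[h]=(h,\DL h)-\|D\tr h\|^2-2\|w[h]\|^2 .
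\end{align}
One always has $\tr\DL h=-\Delta\tr h$. When $D_k\bar R_{ij}=0$, one also has $\dv\DL h=\DH\dv h$ \cite{Lich}, and hence $w[\DL h]=\DH w[h]$. The spectral projectors of $\DL$ then preserve $\CV_0$, and distinct eigenspaces are orthogonal for both $\CT$ and $\CU$. Comparing~\eqref{eq_UL} with~\eqref{eq_T},
\begin{align}
 \CU[h]=\omega^2\,\CT[h]\qquad\text{for}\quad h\in\CV_0,\quad\DL h=\omega^2h .
\end{align}

The geometries $\mathbb E^3$, $\mathbb S^3$ and $\mathbb R\times\mathbb S^2$ have a parallel Ricci tensor and non-negative sectional curvatures. In an orthonormal frame diagonalizing $h$ at each point, with eigenvalues $h_i$ and sectional curvatures $K_{ij}$,
\begin{align}
 (h,\DL h)=\|Dh\|^2+\int\sum_{i\neq j}K_{ij}(h_i-h_j)^2\geq0 ,
\end{align}
so $\omega^2\geq0$. A null direction of $\CT$ has the form~\eqref{eq_null}. For any time dependence of such a $\xi$, we have $\bar R_{ij}\dot\xi^j=0$ and $\mathcal L_\xi\bar R_{ij}=2D_{(i}(\bar R_{j)k}\xi^k)=0$. Thus $\xi$ preserves $\bar R_{\mu\nu}$, and the null direction is a gauge transformation. In each eigenspace, we choose a basis which is orthonormal for $\CT$ modulo these directions. Expanding $h$ on it gives~\eqref{eq_osc}.

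As a check, take $\bar R_{ij}=2K\gamma_{ij}$ with $K$ of either sign. Let $Y$, $Y_i$ and $Y_{ij}$ be normalized scalar, transverse and transverse traceless eigenmodes with $\Delta=-k^2$, where $Y_i$ is not a harmonic form. Then
\begin{align}
 h_{ij}&=-2(D_iD_j+K\gamma_{ij})Y: & \CT&=8K(k^2-3K), & \omega^2&=k^2,\nonumber\\
 h_{ij}&=2D_{(i}Y_{j)}: & \CT&=8K\,\frac{k^2-2K}{k^2+2K}, & \omega^2&=k^2+2K,\\
 h_{ij}&=Y_{ij}: & \CT&=1, & \omega^2&=k^2+6K.\nonumber
\end{align}
The three frequencies, and the scalar and tensor kinetic terms, agree with \cite{VL}. For $K>0$, the first line gives $x=\sqrt{8K(k^2-3K)}\,\CC$, from which~\eqref{eq_ratio} follows.

\section{Positivity in the extended theory}\label{app_ext}

Since $\hat s=\gamma+\mathring h+O(h^2)$, the only effect of~\eqref{eq_ext} at second order is to replace $\CT$ and $\CU$ with
\begin{align}
 \CT_\sigma[v]=\CT[v]+\sigma\|\mathring v\|^2,\qquad\CU_\sigma[h]=\CU[h]+\sigma\|D\mathring h\|^2 .
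\end{align}

Take $\xi$ and $Z$ as in~\eqref{eq_Tpos}, and set $I\coloneqq-\int\bar R_{ij}\xi^i\xi^j\leq\varrho\|\xi\|^2$. By~\eqref{eq_Yano},
\begin{align}
 \|Z\|^2-I=\|D_{[i}\xi_{j]}\|^2+\tfrac23\|\dv\xi\|^2\geq\tfrac12(\xi,\DH\xi)\geq\tfrac12\lambda\|\xi\|^2 .
\end{align}
With $\sigma_0\coloneqq2\varrho/\lambda$, this implies $I\leq\sigma_0(\|Z\|^2-I)$. Therefore
\begin{align}
 I\leq\frac{\sigma_0}{1+\sigma_0}\|Z\|^2\leq\|\mathring v-Z\|^2+\sigma_0\|\mathring v\|^2 ,
\end{align}
where the second inequality follows by minimizing its right-hand side over $\mathring v$. Equation~\eqref{eq_Tpos} now gives
\begin{align}\label{eq_Tbound}
 \CT_\sigma[v]\geq(\sigma-\sigma_0)\|\mathring v\|^2 .
\end{align}

On $\CV$ we have $D^iD^j\mathring h_{ij}=\frac23\Delta\tr h$, and so $(\dv\mathring h,D\tr h)=\frac23\|D\tr h\|^2$. Inserting $h=\mathring h+\frac13\gamma\tr h$ in~\eqref{eq_U},
\begin{align}
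 \CU[h]=\|D\mathring h\|^2-2\int D_k\mathring h_{ij}D^i\mathring h^{kj}+\tfrac29\|D\tr h\|^2 .
\end{align}
The Cauchy--Schwarz inequality then gives
\begin{align}\label{eq_Ubound}
 \CU_\sigma[h]\geq(\sigma-1)\|D\mathring h\|^2 .
\end{align}

The map $\mathring h\mapsto\tr h=\frac32\Delta^{-1}D^iD^j\mathring h_{ij}$ is an operator of order zero, hence bounded on $L^2$ and on $H^1$. Under~\eqref{eq_threshold}, the bounds~\eqref{eq_Tbound} and~\eqref{eq_Ubound} therefore show that, on $\CV_0$, $\CT_\sigma$ is equivalent to the squared $L^2$ norm and $\CT_\sigma+\CU_\sigma$ to the squared $H^1$ norm. The embedding of $H^1$ in $L^2$ is compact. By the spectral theorem, there is a complete basis which is orthonormal for $\CT_\sigma$ and diagonalizes $\CU_\sigma$, with eigenvalues $0\leq\omega_r^2\to\infty$. This gives~\eqref{eq_osc}. By~\eqref{eq_Ubound}, a mode with $\omega_r=0$ has a parallel traceless part, and such tensors form a space of dimension at most five.

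\section{Several scalar fields}\label{app_multi}

Consider a Lagrangian $P(X^{AB},\phi^A)$ with $X^{AB}=-\frac12g^{\mu\nu}\partial_\mu\phi^A\partial_\nu\phi^B$. Write $\phi^A=\varphi^A+\chi^A$, with the slicing fixed by $\chi^1=0$, and let $\mathcal D\coloneqq\partial_t-N^i\partial_i$. Equation~\eqref{eq_exact} still holds, with $F$ now also a function of $\chi^A$, $\mathcal D\chi^A$ and $s^{ij}\partial_i\chi^A\partial_j\chi^B$.

Only the part of $F$ which is linear in $\chi^A$ and $\mathcal D\chi^A$ can couple to $h$ or $B$ at second order. It is $P_{,A}\chi^A+\pi_A\mathcal D\chi^A$, where $\pi_A\coloneqq\partial P/\partial\dot\varphi^A$ obeys the background equation $\dot\pi_A+3H\pi_A=P_{,A}$. We have
\begin{align}
 \int\dd^3x\sqrt s\left(P_{,A}\chi^A+\pi_A\mathcal D\chi^A\right)=\frac{\dd}{\dd t}\int\dd^3x\sqrt s\,\pi_A\chi^A-\int\dd^3x\sqrt s\,(N\mathcal K-3H)\,\pi_A\chi^A .
\end{align}
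At first order, $N\mathcal K-3H=3\dot\zeta-\Delta\beta$. Hence $(\zeta,\chi^A,\alpha,\beta)$ decouple from $(h,B)$ in the second order action. For $h=0$ and $B=0$, the new spatial derivatives enter only through $\Gamma(\beta,\chi^A)$ and $\Gamma(\chi^A,\chi^B)$. The argument of Appendix~\ref{app_third} then applies, and all the tree-level two- and three-point functions of $\zeta$ and $\chi^A$ have the form~\eqref{eq_main}.

\end{document}
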